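\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Liouville theorem for capillary minimal graphs]
{A short proof of the half-space Liouville theorem for capillary minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a capillary minimal graph over $\R^n_+$ with
one-sided linear growth is flat, in every dimension and for every contact angle.
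The theorem is due to Wang, Wei and Zhang under additional restrictions, and to
Wang, Wei, Xia and Zhang in general. We obtain the underlying gradient estimate
from a single application of the maximum principle, to an auxiliary function
built from two cut-off functions that agree on the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq2$ and $\theta\in(0,\pi)$, and write $\R^n_+=\{x\in\R^n:x_1>0\}$.
The graph $\Sigma$ of a function $u\in C^2(\overline{\R^n_+})$ is a
\emph{capillary minimal graph} if
\begin{equation}\label{eq:MSE}
\operatorname{div}\left(\frac{Du}{W}\right)=0\quad\text{in }\R^n_+,
\qquad\text{where } W=\sqrt{1+\abs{Du}^2},
\end{equation}
and
\begin{equation}\label{eq:bdry}
u_1=-W\cos\theta\quad\text{on }\p\R^n_+.
\end{equation}
Condition \eqref{eq:bdry} says that $\Sigma$ meets the vertical wall $\{x_1=0\}$
at the angle $\theta$. This note concerns the flatness of such graphs under a
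growth condition.

On the whole of $\R^n$, Moser \cite{Moser} showed that a solution of the minimal
surface equation with bounded gradient is affine. The interior gradient estimate
of Bombieri--De Giorgi--Miranda \cite{BDM} reduces the case of one-sided linear
growth to this one. Korevaar \cite{Kor86} later found a maximum principle proof
of an interior gradient estimate that serves the same purpose.

For the capillary problem, Wang--Wei--Zhang \cite[Theorem 1.1]{WWZ} proved that
a solution with linear growth is affine in each of three cases: when $n=2,3$;
when $n\geq4$ and $\cos^2\theta<\frac{(3n-7)(n-1)}{4(n-2)^2}$; and when $u$ lies
on one side of a linear function of small slope. They also proved that one-sided
bounded solutions are affine \cite[Theorem 1.3]{WWZ}. Their proofs use the
maximum principle, with a detailed analysis of $D^2u$ at the maximum point.

The restrictions were removed by Wang--Wei--Xia--Zhang \cite{WWXZ}, who note the
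difficulty of reaching all angles by the maximum principle and use integral
methods instead. Their gradient estimate combines an $L^1$-estimate for the
logarithm of the area element, trace and stability inequalities, the
Michael--Simon inequality, and a De Giorgi--Nash--Moser iteration on $\Sigma$.
Another approach is that of Edelen--Li--Zhu \cite{ELZ}: a capillary minimal graph
is flat unless all its tangent cones at infinity split off a vertical line. This
rests on the compactness, monotonicity and regularity theory of capillary
minimizers.

We show that the maximum principle does reach all angles, and by a short
computation. The result we prove is the following.

\begin{theorem}[Liouville-type theorem]\label{Thm:Liouville}
Let $n\geq2$ and $\theta\in(0,\pi)$, and let $u\in C^2(\overline{\R^n_+})$ solve
\eqref{eq:MSE} and \eqref{eq:bdry}. Suppose that for some constants $a,C_0\geq0$,
\begin{equation}\label{eq:growth}
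u\geq-a-C_0\abs{x}\ \text{ on }\R^n_+\qquad\text{or}\qquad
u\leq a+C_0\abs{x}\ \text{ on }\R^n_+.
\end{equation}
Then $u$ is affine.
\end{theorem}

\begin{remark}
Theorem \ref{Thm:Liouville} contains all three cases of \cite[Theorem 1.1]{WWZ},
and the case $C_0=0$ is \cite[Theorem 1.3]{WWZ}. The statement itself is
\cite[Corollary 1.3]{WWXZ}; our contribution is the proof.
\end{remark}

The main step is a local gradient estimate. Let $B^+_r=B_r(0)\cap\R^n_+$, and fix
for the whole paper
\begin{equation}\label{eq:constants}
\de=\frac{1-\abs{\cos\theta}}2\in\Big(0,\frac12\Big],\qquad
\kappa=\frac6\de,\qquad K=\kappa+1.
\end{equation}

\begin{theorem}[Local gradient estimate]\label{Thm:local}
Let $r>0$, and let $u\in C^2(\overline{B^+_{Kr}})$ be a non-negative function
satisfying \eqref{eq:MSE} in $B^+_{Kr}$ and \eqref{eq:bdry} on
$B_{Kr}(0)\cap\p\R^n_+$. Then
\[
\abs{Du(p)}\leq\exp\left(C\Big(1+\frac{u(p)}r\Big)^2\right)
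\qquad\text{for all }p\in\overline{B^+_{r/2}},
\]
where $C$ depends only on $n$ and $\abs{\cos\theta}$.
\end{theorem}

\begin{corollary}[Global gradient estimate]\label{Cor:global}
Under the assumptions of Theorem \ref{Thm:Liouville},
\[
\sup_{\overline{\R^n_+}}\abs{Du}\leq\exp\left(C(1+KC_0)^2\right).
\]
\end{corollary}

The bound does not depend on $a$, so it includes both gradient estimates
\cite[Theorems 1.5 and 1.6]{WWZ}. Once it is known, Theorem \ref{Thm:Liouville}
follows by reflection from Moser's Liouville theorem for linear, uniformly
elliptic equations. Apart from interior smoothness of solutions and standard
formulas for hypersurfaces, this is the only result we quote.

Let us describe the auxiliary function. Let $\nu$ be the upward unit normal of
$\Sigma$ and $A$ its second fundamental form, and put $F=1-\nu_1\cos\theta$. The
capillary area element $v=FW$ has vanishing co-normal derivative along
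$\p\Sigma$. It is therefore natural to maximize $v\phi_+^m$, where $m$ is large
and $\phi=1-\abs{x}^2-\ep u$ is a cut-off function of Korevaar's type. At an
interior maximum one meets the cross term $\ip{\na F}{\na\phi_+^m}$. Absorbing it
directly requires $\abs{\na F}^2\leq F\abs{A}^2$. The available bound is
$\abs{\na F}^2\leq\cos^2\theta\,(1-\nu_1^2)\abs{A}^2$, and this suffices for all
values of $\nu_1$ only if $\abs{\cos\theta}\leq\sqrt3/2$. The same threshold
appears in \cite{WWZ}.

We add a second cut-off function $\psi=\phi+\kappa x_1$ and maximize
\begin{equation}\label{eq:G-intro}
G=v\,\phi_+^m+\de W\left(\psi_+^m-\phi_+^m\right).
\end{equation}
The new term vanishes on $\p\Sigma$ and increases inwards, which excludes a
boundary maximum. In the interior, the cross term carries a factor
$\abs{\na x_1}$, because $F$ depends on $\nu_1$ alone. Since
\[
\kappa\na x_1=\na\psi-\na\phi,
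\]
its cost is $O(\kappa^{-2})$ times the good terms produced by $\Delta\psi_+^m$
and $\Delta\phi_+^m$. Thus one large constant $\kappa$ settles both cases, for
every angle.

Several ingredients are not ours. Maximizing the product of $W$ with a cut-off
function depending on $u$ is the method of \cite{Kor86}. The function $v$ and its
boundary property go back to Ural'tseva \cite{Ural} and Gerhardt
\cite{Gerhardt}. Maximum principle estimates for the capillary problem were
developed by Korevaar \cite{Kor88} and Lieberman \cite{Lie88}. Auxiliary
functions of the general form $(\alpha+\ip{X}{\nu})W$, to which
\eqref{eq:G-intro} belongs, come from Korevaar's work. So does the device of
adding to $F$ a multiple of the distance to the boundary; see
\cite[(2.1)]{CHHL} for a recent use. In \cite{WWZ}, a boundary maximum is
controlled by moving the center of the cut-off function into the half-space, as
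our $\psi$ does. What we add is the simultaneous use of the shifted and the
unshifted cut-off function to absorb the cross term.

The longer argument of \cite{WWXZ} gives more in two respects. It covers general
anisotropic integrands, whereas we use the special form of $F$. Its local
estimate also has an exponent that is linear in the height, whereas ours, like
those of \cite{Kor86,WWZ}, is quadratic. Neither point matters for
Theorem \ref{Thm:Liouville}.

\medskip
\noindent\emph{Organization.}
Section \ref{Sec:prelim} contains the identities we need on $\Sigma$ and
$\p\Sigma$. The gradient estimates are proved in Section \ref{Sec:gradient}, and
Theorem \ref{Thm:Liouville} in Section \ref{Sec:Liouville}.

\section{Preliminaries}\label{Sec:prelim}

\subsection{Notation}
Subscripts on $u$, $v$ and other scalar functions denote partial derivatives, and
$D$ is the Euclidean gradient on $\R^n$. Repeated indices are summed from $1$ to
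$n$. We write $f_+=\max\{f,0\}$ and $f_+^m=(f_+)^m$.

We identify functions on the graph $\Sigma$ with functions of $x\in\R^n$. In
particular $x_{n+1}=u$, while $\abs{x}^2=x_1^2+\dots+x_n^2$. The upward unit
normal and the inverse of the induced metric are
\[
\nu=(\nu_1,\dots,\nu_{n+1})=\frac{(-Du,1)}W,\qquad
g^{ij}=\de_{ij}-\frac{u_iu_j}{W^2}.
\]
Let $\na$ and $\Delta$ be the gradient and the Laplacian of $\Sigma$, and let
$\cL=\Delta+\abs{A}^2$ be the Jacobi operator. The eigenvalues of $(g^{ij})$ are
$1$ and $W^{-2}$, so
\begin{equation}\label{eq:grad-compare}
\frac{\abs{Df}}W\leq\abs{\na f}\leq\abs{Df}.
\end{equation}
The vector $\na x_i$ is the tangential part of the coordinate vector $e_i$. Hence
$\abs{\na x_i}^2=1-\nu_i^2\leq1$ for $1\leq i\leq n+1$. Direct differentiation
gives
\begin{equation}\label{eq:diff}
\p_k\left(\frac{u_i}W\right)=\frac{g^{ij}u_{jk}}W.
\end{equation}

\subsection{Capillary minimal graphs}
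Put
\[
F=1-\nu_1\cos\theta,\qquad v=FW=W+u_1\cos\theta.
\]
By \eqref{eq:constants} we have $2\de\leq F\leq2$. The next two lemmas are local,
and both are known; for the second see \cite{Ural,Gerhardt} and
\cite[Lemma 2.5]{WWZ}. Recall that a $C^2$-solution of \eqref{eq:MSE} is smooth
in the interior.

\begin{lemma}[Interior identities]\label{Lem:interior}
Where \eqref{eq:MSE} holds, we have $\Delta x_i=0$ and $\cL\nu_i=0$ for
$1\leq i\leq n+1$, and
\begin{equation}\label{eq:F}
\cL F=\abs{A}^2,\qquad\abs{\na F}\leq\abs{A}\abs{\na x_1}.
\end{equation}
\end{lemma}

\begin{proof}
On a hypersurface with mean curvature $H=\operatorname{div}_\Sigma\nu$ one has
$\Delta x_i=-H\nu_i$ and, by the Codazzi equation,
$\Delta\nu=\na H-\abs{A}^2\nu$. Here $H=0$, which gives the first two identities
and $\cL F=\cL1=\abs{A}^2$. For a tangent vector $\tau$, the derivative of $\nu$
along $\tau$ is tangent, so $\tau(\nu_1)=A(\tau,\na x_1)$. This gives the
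inequality.
\end{proof}

\begin{lemma}[Boundary identities]\label{Lem:boundary}
Where \eqref{eq:bdry} holds, we have
\[
F=\abs{\na x_1}^2=\sin^2\theta,\qquad
g^{1j}u_{jk}=0\quad(2\leq k\leq n),\qquad
\ip{\na v}{\na x_1}=0.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\nu_1=\cos\theta$. For the second, differentiate
$u_1/W=-\cos\theta$ in the tangential direction $x_k$ and use \eqref{eq:diff}.
Finally,
\[
\ip{\na v}{\na x_1}=g^{1j}v_j
=\Big(\frac{u_1}W+\cos\theta\Big)g^{1j}u_{j1}
+\sum_{k=2}^n\frac{u_k}W\,g^{1j}u_{jk}=0.\qedhere
\]
\end{proof}

\section{Gradient estimates}\label{Sec:gradient}

\subsection{The local estimate}

\begin{lemma}[Cut-off functions]\label{Lem:cut-off}
Let $u$ be as in Theorem \ref{Thm:local} with $r=1$. For $\ep\in(0,1]$, define
\[
\phi=1-\abs{x}^2-\ep u,\qquad\psi=\phi+\kappa x_1,\qquad
m=2+\frac{16nK^2}{\ep^2}.
\]
\begin{enumerate}
\item[($i$)] On $\overline{B^+_K}$ we have $\phi\leq\psi\leq K^2$. Moreover
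$\psi<0$ where $\abs{x}=K$, and $\abs{\na\phi}\leq3$ where $\phi>0$.
\item[($ii$)] At every point of $B^+_K$ with $W\geq6K/\ep$, both $f=\phi$ and
$f=\psi$ satisfy
\[
\abs{\na f}\geq\frac\ep2,\qquad
\Delta f_+^m\geq\frac{m^2}2f_+^{m-2}\abs{\na f}^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
($i$) Since $u\geq0$ and $\kappa=K-1$, we have
$\phi\leq\psi\leq1-\abs{x}^2+(K-1)K$. The right-hand side is at most $K^2$, and
it equals $1-K<0$ when $\abs{x}=K$. If $\phi>0$, then $\abs{x}<1$, and so
$\abs{\na\phi}\leq2\abs{x}+\ep\abs{\na u}\leq3$.

($ii$) From $\abs{Du}\geq W-1$ we get
$\abs{Df}\geq\ep\abs{Du}-2K-\kappa\geq\ep W-3K$. By \eqref{eq:grad-compare},
$\abs{\na f}\geq\ep-3K/W\geq\ep/2$. Lemma \ref{Lem:interior} gives
$\Delta f=-2\sum_{i=1}^n\abs{\na x_i}^2\geq-2n$, and hence
\[
f_+\Delta f\geq-2nK^2\geq-\frac{8nK^2}{\ep^2}\abs{\na f}^2
=-\Big(\frac m2-1\Big)\abs{\na f}^2.
\]
As $m>2$, the function $f_+^m$ is $C^2$, with
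$\Delta f_+^m=mf_+^{m-2}\big((m-1)\abs{\na f}^2+f_+\Delta f\big)$. The claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:local}]
Replacing $u(x)$ by $u(rx)/r$, we may assume $r=1$. Fix
$p\in\overline{B^+_{1/2}}$, and take $\phi,\psi,m$ from Lemma \ref{Lem:cut-off}
with
\[
\ep=\frac1{4(1+u(p))},
\]
so that $\phi(p)\geq\frac12$. The function \eqref{eq:G-intro} can be written as
\[
G=\eta W,\qquad\eta=\de\,\psi_+^m+(F-\de)\,\phi_+^m.
\]
Since $2\de\leq F\leq2$ and $\phi\leq\psi$, we have
\begin{equation}\label{eq:eta-bounds}
2\de\,\phi_+^m\leq\eta\leq2\psi_+^m.
\end{equation}
Let $z$ be a maximum point of $G$ on $\overline{B^+_K}$. Then
$G(z)\geq G(p)>0$, so $\psi(z)>0$ and $\abs{z}<K$.

\medskip
\noindent\textbf{Step 1. The point $z$ does not lie on $\p\R^n_+$.}

Suppose it does. Then $\phi(z)=\psi(z)>0$, and differentiating
\eqref{eq:G-intro} gives, at $z$,
\[
\na G=\phi^m\na v+m\phi^{m-1}W\left(F\na\phi+\de\kappa\na x_1\right).
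\]
By Lemma \ref{Lem:boundary}, together with $\abs{\na\phi}\leq3$ and
$\de\kappa=6$,
\[
\ip{\na G}{\na x_1}
=m\phi^{m-1}W\sin^2\theta\,\big(\ip{\na\phi}{\na x_1}+6\big)>0.
\]
Since $\na x_1\neq0$ points into $\Sigma$, this contradicts the maximality of
$G(z)$.

\medskip
\noindent\textbf{Step 2. We have $W(z)<6K/\ep$.}

By Step 1, $z$ is an interior point. Since $\nu_{n+1}=1/W$, the function
$\eta-G(z)\nu_{n+1}$ is non-positive and vanishes at $z$. As $\cL\nu_{n+1}=0$,
it follows that
\begin{equation}\label{eq:max}
\cL\eta\leq0\quad\text{at }z.
\end{equation}
On the other hand, $\cL(F-\de)=(1-\de)\abs{A}^2$ by \eqref{eq:F}, so
\begin{equation}\label{eq:L-eta}
\cL\eta=\de\Delta\psi_+^m+(F-\de)\Delta\phi_+^m
+\abs{A}^2\big(\de\psi_+^m+(1-\de)\phi_+^m\big)+2\ip{\na F}{\na\phi_+^m}.
\end{equation}
Suppose that $W(z)\geq6K/\ep$. We estimate \eqref{eq:L-eta} at $z$ in terms of
\[
S=\psi_+^{m-2}\abs{\na\psi}^2+\phi_+^{m-2}\abs{\na\phi}^2,
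\]
which is positive because $\psi(z)>0$ and $\abs{\na\psi}\geq\ep/2$. By Lemma
\ref{Lem:cut-off}($ii$) and $F-\de\geq\de$, the first two terms of
\eqref{eq:L-eta} add up to at least $\frac12\de m^2S$. The third term is at least
$\abs{A}^2\phi_+^m$. For the last term, \eqref{eq:F} and Lemma
\ref{Lem:cut-off}($i$) give
\[
2\abs{\ip{\na F}{\na\phi_+^m}}
\leq6m\abs{A}\abs{\na x_1}\phi_+^{m-1}
\leq\abs{A}^2\phi_+^m+9m^2\phi_+^{m-2}\abs{\na x_1}^2.
\]
Since $\kappa\na x_1=\na\psi-\na\phi$ and $\phi_+\leq\psi_+$, we also have
\[
\kappa^2\phi_+^{m-2}\abs{\na x_1}^2
\leq2\phi_+^{m-2}\big(\abs{\na\psi}^2+\abs{\na\phi}^2\big)\leq2S.
\]
Altogether, recalling that $\kappa=6/\de$,
\[
\cL\eta\geq m^2S\Big(\frac\de2-\frac{18}{\kappa^2}\Big)
=\frac{\de(1-\de)}2\,m^2S>0\quad\text{at }z.
\]
This contradicts \eqref{eq:max}.

\medskip
\noindent\textbf{Step 3. Conclusion.}

By \eqref{eq:eta-bounds}, Step 2 and $\psi\leq K^2$,
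\[
2\de\,2^{-m}W(p)\leq G(p)\leq G(z)\leq2K^{2m}\,\frac{6K}\ep.
\]
Thus $W(p)\leq\frac{6K}{\de\ep}(2K^2)^m$. Since $m=2+16nK^2\ep^{-2}$ and
$\ep^{-1}=4(1+u(p))$, we obtain $\log W(p)\leq C(1+u(p))^2$, with $C$ depending
only on $n$ and $\de$.
\end{proof}

\subsection{The global estimate}

\begin{proof}[Proof of Corollary \ref{Cor:global}]
The function $-u$ solves \eqref{eq:MSE} and \eqref{eq:bdry} with $\pi-\theta$ in
place of $\theta$, and $\abs{\cos\theta}$ is unchanged. So we may assume the
first alternative in \eqref{eq:growth}. Fix $p\in\overline{\R^n_+}$. For
$r>2\abs{p}$, the solution $u+a+KC_0r$ is non-negative on $\overline{B^+_{Kr}}$,
and Theorem \ref{Thm:local} yields
\[
\abs{Du(p)}\leq\exp\left(C\Big(1+KC_0+\frac{u(p)+a}r\Big)^2\right).
\]
Now let $r\to\infty$.
\end{proof}

\section{The Liouville-type theorem}\label{Sec:Liouville}

We use the following classical consequence of Moser's Harnack inequality.

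\begin{theorem}[Moser \cite{Moser}]\label{Thm:Moser}
Let $b$ be a measurable symmetric matrix field on $\R^n$ with
$\lambda I\leq b\leq\lambda^{-1}I$ for some $\lambda>0$. Then every bounded weak
solution $w\in W^{1,2}_{\rm loc}(\R^n)$ of $\operatorname{div}(b\,Dw)=0$ is
constant.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm:Liouville}]
By Corollary \ref{Cor:global}, $Du$ is bounded. Hence the matrix $b=(g^{ij}/W)$,
whose eigenvalues lie in $[W^{-3},1]$, is uniformly elliptic. Fix
$k\in\{2,\dots,n\}$ and let $w=u_k$. Differentiating \eqref{eq:MSE} and using
\eqref{eq:diff}, we find $\operatorname{div}(b\,Dw)=0$ in $\R^n_+$. By Lemma
\ref{Lem:boundary}, $\ip{b\,Dw}{e_1}=0$ on $\p\R^n_+$. Therefore
\begin{equation}\label{eq:weak}
\int_{\R^n_+}\ip{b\,Dw}{D\zeta}\,dx=0\qquad
\text{for all }\zeta\in C^\infty_c(\R^n).
\end{equation}
Let $P$ be the reflection across $\p\R^n_+$. For $x_1<0$, set $w(x)=w(Px)$ and
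$b(x)=P\,b(Px)P$. The extended $w$ is bounded and locally Lipschitz. The integral
of $\ip{b\,Dw}{D\zeta}$ over $\{x_1<0\}$ equals the integral in \eqref{eq:weak}
with $\zeta\circ P$ in place of $\zeta$, so it vanishes too. Thus $w$ is a weak
solution on $\R^n$, and it is constant by Theorem \ref{Thm:Moser}.

It follows that $u=h(x_1)+c_2x_2+\dots+c_nx_n$ for some function $h$ and
constants $c_k$. By \eqref{eq:diff}, equation \eqref{eq:MSE} now reads
$g^{11}h''=0$. Since $g^{11}>0$, the function $u$ is affine.
\end{proof}

\end{document}
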